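\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BO}{\mathbf{BO}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sm}{\mathcal{S}m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{On even cells and the product on the spectrum $\BO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Panin and Walter's theorem that the hermitian
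$K$-theory spectrum $\BO$ is a commutative monoid in $SH(S)$ for a product
extending the tensor product of symmetric complexes, and that there is only one
such product when $KO_1(S)$ and $KSp_1(S)$ are finite. Quaternionic
Grassmannians, Borel classes and explicit geometric spectra are not needed.
Their work is done by one cofiber sequence, which comes from the transitive
action of $Sp_{2r}$ on nonzero vectors.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PW} Panin and Walter assembled Schlichting's hermitian $K$-theory
spaces $KO^{[n]}$ into a $T$-spectrum $\BO$. The base $S$, there and here, is a
regular noetherian separated $\ZZ[\frac12]$-scheme of finite Krull dimension.
For $X$ smooth over $S$ the construction identifies
\begin{equation}\label{E:represent}
\BO^{2n-i,n}(X_+)\cong KO^{[n]}_i(X).
\end{equation}
For $i=0$ these are Grothendieck-Witt groups of symmetric complexes, and
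tensoring complexes gives the \emph{naive product}
\begin{equation}\label{E:naive}
\boxtimes\colon KO_0^{[2p]}(X)\times KO_0^{[2q]}(Y)\to
KO_0^{[2p+2q]}(X\times Y).
\end{equation}
In this paper we give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.5]{PW}}]\label{T:main}
The spectrum $\BO$ has a commutative monoid structure $(m,e)$ in $SH(S)$ such
that, under \eqref{E:represent},
\begin{enumerate}
\item $m$ induces the product \eqref{E:naive} for all $X,Y\in\Sm/S$ and all
$p,q\in\ZZ$, and
\item $e$ is the class $\angles1\in KO_0^{[0]}(S)$.
\end{enumerate}
If $KO_1(S)$ and $KSp_1(S)$ are finite, as they are for
$S=\Spec\ZZ[\frac12]$, then these two conditions determine $(m,e)$.
\end{thm}

The proof is completed in \S\ref{S:monoid}. It rests on two ways of
approximating $\BO$ by compact objects. Put $L=T^{\wedge2}\cong S^{4,2}$.

\begin{thm}\label{T:approx}
\textup{(a)} The spectrum $\BO$ is the homotopy colimit of a sequence of
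objects of the form $\Sigma^\infty_TX_+\wedge L^{-p}$ with $X\in\Sm/S$ and
$p\in\ZZ$.

\textup{(b)} Any morphism from a compact object to $\BO$ factors through a
finite iterated extension of spheres $L^p$, $p\in\ZZ$.
\end{thm}

Here is how the two parts are used. The naive product is natural for all
morphisms of $SH(S)$ between the objects in (a), because tensoring on the left
commutes with the structure maps of $\BO$, which tensor on the right. So (a)
yields a product $m$ without our knowing anything about the schemes or the
transition maps. The obstructions to uniqueness and to the monoid axioms lie in
$\varprojlim^1$ groups. By (b) long transition maps factor through finite
complexes with cells $L^p$, and these groups therefore vanish when $KO_1(S)$
and $KSp_1(S)$ are finite. Other bases are reached by pullback from
$\ZZ[\frac12]$. Theorem \ref{T:approx} itself is reduced in \S\ref{S:KSp}, by
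the group completion theorem, to the corresponding statements for $BSp_{2r}$.
Those are proved in \S\ref{S:BSp}.

The plan of killing $\varprojlim^1$ by finiteness and then changing the base is
Panin and Walter's. It has precedents for algebraic $K$-theory in
\cite{PPR,Riou}. They carry it out with a single family of schemes, the
quaternionic Grassmannians, which must both approximate $\BO$ and have
computable cohomology. For this they need an unstable equivalence
$\ZZ\times HGr\simeq KSp$, symplectic Thom classes, the projective bundle
theorem and Borel classes of \cite{PWquat}, and a spectrum of finite real and
quaternionic Grassmannians with explicit bonding maps and homotopies
\cite[\S\S8--12]{PW}. All of this becomes unnecessary once the two requirements
are separated. The schemes in (a) can be chosen with no regard for their
cohomology, and the complexes in (b) need not come from schemes.

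There are now several constructions of an $E_\infty$ product on hermitian
$K$-theory: by L\'opez-\'Avila \cite{Lopez}, by Bachmann and Hopkins
\cite[\S3]{BH}, who invert a Bott element in the suspension spectrum of the
Grothendieck-Witt ring space, and by Calm\`es, Harpaz and Nardin \cite{CHN},
who use Poincar\'e $\infty$-categories (see also \cite{KR}). They give more
structure than we do. They do not by themselves give the uniqueness in Theorem
\ref{T:main}, for which the only earlier proof we know is that of \cite{PW}. We
use none of them, nor the products on Grothendieck-Witt spectra of \cite{S17}.

The closest relative of our proof of (b) is the proof by R\"ondigs, Spitzweck
and {\O}stv{\ae}r \cite{RSO} that $\BO$ is cellular. They induct over the Thom
spaces of multiples of the tautological bundle on quaternionic Grassmannians,
using the geometry of \cite{PWquat} and the geometric spectrum of \cite{PW}. We
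run the analogous induction on $BSp_{2r}$, where almost no geometry is left.
Its first step is the familiar relation $MSp_{2r}\simeq BSp_{2r}/BSp_{2r-2}$,
cf.\ \cite{PWcob}. Property (b) is the motivic analogue of Hovey and
Strickland's notion of an evenly generated spectrum \cite[\S2]{HS}. The schemes
in (a) are the approximations to classifying spaces of Totaro \cite{Totaro} and
of Morel and Voevodsky \cite[\S4.2]{MV}.

\section{The spectrum $\BO$ and the naive product}\label{S:BO}

Let $\Sm/S$ be the category of smooth separated $S$-schemes of finite type. We
omit $\Sigma_T^\infty$ from the notation, and we write $[-,-]$ for morphisms in
$SH(S)$, $\Sigma$ for its shift and $\one$ for its unit. This triangulated
category is compactly generated, and the $X_+\wedge S^{p,q}$ are compact. If
$F=\hocolim F_i$ is a sequential homotopy colimit, then $[K,F]=\colim[K,F_i]$
for compact $K$, and for any $E$ there is the Milnor sequence
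\begin{equation}\label{E:Milnor}
0\to\varprojlim\nolimits^1[\Sigma F_i,E]\to[F,E]\to\varprojlim[F_i,E]\to0.
\end{equation}
Pullback along a morphism of base schemes is symmetric monoidal, preserves
homotopy colimits, and acts on smooth schemes by base change. A reference for
these generalities is \cite[Appendix A]{PPR}.

The switch of $T\wedge T$ is multiplication by some $\varepsilon\in[\one,\one]$
with $\varepsilon^2=1$. The switch of $L\wedge L$ is therefore
$\varepsilon^4=1$, and we may permute and combine powers of $L$ without signs.

A \emph{symmetric complex of degree $n$} on $X$ is a bounded complex $M$ of
vector bundles with a symmetric pairing $M\otimes M\to\OO_X[n]$ whose adjoint
is a quasi-isomorphism. We write $KO^{[n]}(X)$ for Schlichting's space for this
duality \cite{S10}. Its $\pi_0$ is generated by the classes of symmetric
complexes. Duality-preserving exact functors induce maps between such spaces,
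and natural isometries induce homotopies. Shifting complexes identifies
$KO^{[2p]}$ with $KO=KO^{[0]}$ for even $p$ and with the symplectic $K$-theory
space $KSp$ for odd $p$. We quote two facts about these spaces. The first is
what is needed to define $\BO$, and the second compares them with classical
hermitian $K$-theory.

\begin{enumerate}
\item[(K1)] The presheaves $KO^{[n]}$ on $\Sm/S$ are homotopy invariant and
satisfy Nisnevich descent. Tensoring on the right with the Koszul complex of
$0\in\Aff^1$, a symmetric complex of degree $1$ which is acyclic on $\Aff^1-0$,
gives an equivalence $KO^{[n]}\to\Omega_TKO^{[n+1]}$ \cite[\S9]{S17}.

\item[(K2)] Let $\PP(X)$ be the nerve of the groupoid of symplectic bundles on
$X$. For affine $X$ the natural map $\PP(X)\to KSp(X)$ is a group completion
with respect to orthogonal sum. The same holds for nondegenerate symmetric
bundles and $KO(X)$ \cite[Appendix A]{S17}. In particular, by the group
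completion theorem \cite{MS}, it induces an isomorphism
$H_*(\PP(X))[\pi_0^{-1}]\cong H_*(KSp(X))$, and likewise for $KO$.
\end{enumerate}

By definition \cite[\S7]{PW}, $\BO$ is the $\Omega_T$-spectrum given by (K1),
and \eqref{E:represent} is the adjunction isomorphism. Write $E_p=KO^{[2p]}$.
The structure maps $\sigma\colon E_p\wedge L\to E_{p+1}$ come from
${-}\boxtimes\kappa$, with $\kappa$ the Koszul complex of $0\in\Aff^2$. As for
any spectrum, the canonical morphisms $\iota_p\colon E_p\wedge L^{-p}\to\BO$
give
\begin{equation}\label{E:levels}
\BO\cong\hocolim_p\,E_p\wedge L^{-p}.
\end{equation}

A \emph{test object} is an object $X_+\wedge L^{-p}$ with specified
$X\in\Sm/S$ and $p\in\ZZ$. Test objects are compact and closed under $\wedge$.
Since $[X_+\wedge L^{-p},\BO]=KO_0^{[2p]}(X)$, we may regard the naive product
as a biadditive pairing
\[
\boxtimes\colon[A,\BO]\times[B,\BO]\to[A\wedge B,\BO]
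\]
for test objects $A$ and $B$. Let $e\colon\one\to\BO$ be the class $\angles1$.
The tensor product of symmetric complexes of even degrees is associative,
commutative and unital up to isometry (cf.\ \cite{GN}). Thus, with $\tau$ the
switch, we have
\begin{equation}\label{E:laws}
(a\boxtimes b)\boxtimes c=a\boxtimes(b\boxtimes c),\qquad
(b\boxtimes a)\circ\tau=a\boxtimes b,\qquad
a\boxtimes e=a.
\end{equation}

\begin{lem}\label{L:natural}
Let $f\colon A'\to A$ and $g\colon B'\to B$ be arbitrary morphisms of $SH(S)$
between test objects. For $a\in[A,\BO]$ and $b\in[B,\BO]$ we have
\[
(af)\boxtimes(bg)=(a\boxtimes b)\circ(f\wedge g).
\]
\end{lem}

\begin{proof}
By commutativity it is enough to treat $f=1$. By additivity we may suppose that
$A=X_+\wedge L^{-p}$ and that $a$ is the class of a symmetric complex $N$ of
degree $2p$ on $X$. The duality-preserving functors $N\boxtimes{-}$ give maps
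$E_q(Y)\to E_{p+q}(X\times Y)$ natural in $Y$, hence morphisms
$\ell_q\colon X_+\wedge E_q\to E_{p+q}$. The associativity isometry
\[
(N\boxtimes M)\boxtimes\kappa\cong N\boxtimes(M\boxtimes\kappa)
\]
is natural in $Y$ and in the complex $M$ on $Y$. It shows that
$\sigma\circ(\ell_q\wedge1)=\ell_{q+1}\circ(1\wedge\sigma)$. So the morphisms
\[
\iota_{p+q}\circ(\ell_q\wedge L^{-p-q})\colon A\wedge E_q\wedge L^{-q}\to\BO
\]
are compatible as $q$ varies. By \eqref{E:levels} and \eqref{E:Milnor} they
extend to a morphism $\lambda\colon A\wedge\BO\to\BO$. By construction
$\lambda\circ(1\wedge c)=a\boxtimes c$ for every morphism $c$ from a test
object to $\BO$. Taking $c=bg$ and $c=b$ we get
\[
a\boxtimes(bg)=\lambda\circ(1\wedge b)\circ(1\wedge g)
=(a\boxtimes b)\circ(1\wedge g).\qedhere
\]
\end{proof}

\section{Approximable and evenly generated spectra}\label{S:classes}

Let $\CC$ be the smallest class of objects of $SH(S)$ which contains $0$ and
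all the $L^p$ and is closed under extensions: if $C'\to C\to C''$ is a cofiber
sequence with $C',C''\in\CC$, then $C\in\CC$. We do not close $\CC$ under
$\Sigma$. Induction on the number of extensions shows that the objects of $\CC$
are compact and that $\CC$ is closed under $\wedge$.

\begin{defn}
A spectrum $F$ is \emph{approximable} if it is the homotopy colimit of a
sequence of morphisms of $SH(S)$ between test objects. It is \emph{evenly
generated} if every morphism from a compact object to $F$ factors through an
object of $\CC$.
\end{defn}

Theorem \ref{T:approx} says that $\BO$ has both properties.

\begin{lem}\label{L:closure}
\textup{(a)} Each of the two properties is preserved by ${-}\wedge L^p$ and by
sequential homotopy colimits.

\textup{(b)} An extension of evenly generated spectra is evenly generated.
\end{lem}

\begin{proof}
(a) The only case which is not immediate is that of $F=\hocolim F_i$ with each
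$F_i=\hocolim_jA_{i,j}$ approximable. Suppose the sequence for $F_i$ has been
fixed. By compactness $A_{i,j}\to F_i\to F_{i+1}$ lifts to some $A_{i+1,k_j}$.
If we choose $k_1<k_2<\cdots$ successively large enough, the lifts commute with
the transition maps. Replace the sequence for $F_{i+1}$ by this subsequence and
continue. We get a commutative diagram $(A_{i,j})$ over $F$ in $SH(S)$ with
$\colim_{i,j}[K,A_{i,j}]=[K,F]$ for all compact $K$. By \eqref{E:Milnor} the
$A_{i,i}\to F$ extend to a morphism $\hocolim A_{i,i}\to F$. The diagonal is
cofinal, so this morphism is bijective on every $[K,-]$, and it is an
isomorphism.

(b) Let $F'\to F\to F''$ be a cofiber sequence with $F'$ and $F''$ evenly
generated, and let $K\to F$ be a morphism with $K$ compact. Factor $K\to F''$
through some $C''\in\CC$, and complete the resulting square to a morphism from
a cofiber sequence $K'\to K\to C''$ to the given one. As $K'$ is compact,
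$K'\to F'$ factors through some $C'\in\CC$. The homotopy pushout $C$ of
$C'\leftarrow K'\to K$ lies in a cofiber sequence $C'\to C\to C''$, so
$C\in\CC$. The morphisms $C'\to F$ and $K\to F$ agree on $K'$. Hence $K\to F$
factors through $C$.
\end{proof}

\section{The classifying spaces $BSp_{2r}$}\label{S:BSp}

Let $G$ be a smooth affine group scheme over $S$ acting on a pointed simplicial
presheaf $A$. All quotients in this section are formed in presheaves. The
homotopy orbit space $A_{hG}=(EG_+\wedge A)/G$ is the homotopy colimit of the
simplicial object $[k]\mapsto G^k_+\wedge A$, and $(S^0)_{hG}=BG_+$. This
description shows that $(-)_{hG}$ preserves cofiber sequences and mapping
telescopes. It also shows that an equivariant map which is invertible in
$SH(S)$ stays so after taking homotopy orbits. Finally there are the usual
sectionwise equivalences
\[
((G/H)_+\wedge A)_{hG}\simeq A_{hH},\qquad (U_+)_{hG}\simeq(U/G)_+
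\]
for a subgroup $H\subset G$ and for a presheaf $U$ on which $G$ acts freely.

Now let $G=Sp_{2r}$, and let $V=\Aff^{2r}$ be its standard representation, with
form $\omega$ and symplectic basis $v_1,w_1,\dots,v_r,w_r$. The next
proposition is a special case of \cite[\S4.2]{MV}, and it has a short direct
proof.

\begin{prop}\label{P:schemes}
There is a sequence of schemes $X_{r,n}\in\Sm/S$ such that
$(BSp_{2r})_+\cong\hocolim_n(X_{r,n})_+$ in $SH(S)$.
\end{prop}

\begin{proof}
Let $U_n$ be the scheme of fiberwise injective linear maps
$f\colon V\to\Aff^n$, and let $U=\colim U_n$. The formula
$(f,t)\mapsto((1-t)f,\;t\cdot1_V)$ is an $\Aff^1$-homotopy from the inclusion
$U_n\to U_{n+2r}$ to a constant map. Hence $U_+\to S^0$ is invertible in
$SH(S)$. Since $G$ acts freely on $U$, we get
$BG_+\cong(U/G)_+\cong\hocolim(U_n/G)_+$.

Let $X_{r,n}$ parametrize rank $2r$ subbundles of $\OO^{\oplus n}$ equipped
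with a symplectic form. It is open in a vector bundle over $Gr(2r,n)$, so it
lies in $\Sm/S$. Sending $f$ to its image, with the form transported from $V$,
gives a monomorphism $U_n/G\to X_{r,n}$. It is Zariski locally surjective
because symplectic bundles are Zariski locally trivial. So it is a motivic weak
equivalence.
\end{proof}

The following is the main step of the paper.

\begin{prop}\label{P:even}
The spectrum $(BSp_{2r})_+$ is evenly generated.
\end{prop}

\begin{proof}
Write $S^V=V/(V-0)$, and for $j\geq0$ put
\[
Y(r,j)=\bigl((S^V)^{\wedge j}\bigr)_{hSp_{2r}}.
\]
Thus $Y(r,0)=(BSp_{2r})_+$. We show by induction on $r$ that all the $Y(r,j)$
are evenly generated. We have $Y(0,j)=\one$, so suppose $r\geq1$.

Let $H=Sp_{2r-2}$ be the stabilizer of $(v_1,w_1)$. The equivariant map
$G/H\to V-0$ given by $g\mapsto gv_1$ is a motivic weak equivalence. Indeed,
hyperbolic pairs extend locally to symplectic bases, so the Zariski sheaf
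associated to $G/H$ is the scheme of pairs $(v,w)$ with $\omega(v,w)=1$. This
is a Zariski locally trivial bundle of affine spaces over $V-0$. Since $V$ is
contractible, we get up to equivariant motivic weak equivalences a cofiber
sequence
\[
(G/H)_+\to S^0\xrightarrow{z}S^V
\]
in which $z$ is the inclusion of the origin. Smash it with $(S^V)^{\wedge j}$
and take homotopy orbits. As a representation of $H$, the space $V$ is the sum
of the standard representation and a trivial plane, and the plane contributes
$\Aff^2/(\Aff^2-0)\simeq L$ with trivial action. So we obtain cofiber sequences
\begin{equation}\label{E:Gysin}
Y(r-1,j)\wedge L^j\to Y(r,j)\xrightarrow{z}Y(r,j+1).
\end{equation}

If we forget the action, $z\colon S^0\to S^V$ is null, as one sees by moving
the origin along a line to $v_1$. The telescope of the $(S^V)^{\wedge j}$ is
therefore zero in $SH(S)$, and so is its homotopy orbit space. That is,
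$\hocolim_jY(r,j)=0$.

Consequently a morphism from a compact object to $Y(r,j)$ becomes zero in some
$Y(r,k)$, and it lifts to the fiber of $Y(r,j)\to Y(r,k)$. By \eqref{E:Gysin}
and the octahedral axiom that fiber is an iterated extension of the spectra
$Y(r-1,l)\wedge L^l$ with $j\leq l<k$. It is evenly generated by the induction
hypothesis and Lemma \ref{L:closure}. So our morphism factors through an object
of $\CC$.
\end{proof}

\section{From $BSp_{2r}$ to $\BO$}\label{S:KSp}

Let $\HH$ be the trivial symplectic plane. The bundles $\HH^{\oplus r}$ and
their isometries give maps
\[
\MM=\coprod_{r\geq0}BSp_{2r}\to\PP\to KSp
\]
which commute with adding $\HH$. Let $\MM_\infty$ be the telescope of
$\MM\to\MM\to\cdots$ for this operation. Adding $\HH$ is a self-equivalence of
$KSp$, so we get a map $\phi\colon\MM_\infty\to KSp$. Its construction is
natural in the base scheme.

\begin{lem}\label{L:completion}
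The morphism $\phi_+\colon(\MM_\infty)_+\to KSp_+$ is invertible in $SH(S)$.
\end{lem}

\begin{proof}
Take Zariski stalks at a point $x$ of a smooth scheme. Every symplectic space
over a local ring is isometric to some $\HH^{\oplus r}$. So $\MM_x\to\PP_x$ is
an equivalence, and the monoid $\pi_0\PP_x$ is generated by $\HH$. Passing to
the colimit of (K2) over the affine neighborhoods of $x$ gives
\[
H_*((\MM_\infty)_x)=H_*(\PP_x)[\HH^{-1}]\cong H_*(KSp_x).
\]
By Whitehead's theorem the double simplicial suspension of $\phi_+$ is a weak
equivalence on all stalks. It is thus a motivic weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:approx}]
The spectrum $(\coprod_{r\leq k}BSp_{2r})_+$ is approximable by Proposition
\ref{P:schemes}, using the schemes $\coprod_{r\leq k}X_{r,n}$. It is evenly
generated by Proposition \ref{P:even} and Lemma \ref{L:closure}(b). By Lemma
\ref{L:closure}(a) both properties pass to $\MM_+$ and then to
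$(\MM_\infty)_+\cong KSp_+$.

In \eqref{E:levels} we may keep only the odd $p$, for which $E_p\simeq KSp$.
The pointed space $KSp$ is a retract of $KSp_+$ in $SH(S)$. Inserting this
retraction at every stage presents $\BO$ as a sequential homotopy colimit of
the spectra $KSp_+\wedge L^{-p}$. Now apply Lemma \ref{L:closure}(a) once more.
\end{proof}

\begin{prop}\label{P:base}
Let $u\colon S\to S_0=\Spec\ZZ[\frac12]$ be the structure morphism. There is an
isomorphism $\theta\colon u^*\BO_{S_0}\to\BO_S$ such that for $X\in\Sm/S_0$ and
$a\in KO_0^{[2p]}(X)$ the class $\theta\circ u^*a$ is the pullback $a_S$ of $a$
to $X\times_{S_0}S$.
\end{prop}

\begin{proof}
Pullback of complexes gives maps $\theta_p\colon u^*E_{p,S_0}\to E_{p,S}$. They
commute with $\sigma$, so they induce a morphism $\theta$ with the stated
effect on classes. The space $\MM_\infty$ is built by homotopy colimits from
the smooth schemes $(Sp_{2r})^k$, so it is preserved by $u^*$. Lemma
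\ref{L:completion} and the naturality of $\phi$ now show that for odd $p$ the
morphism $(\theta_p)_+$ is invertible in $SH(S)$, and hence so is its retract
$\theta_p$. By \eqref{E:levels}, $\theta$ is invertible.
\end{proof}

\section{Existence and uniqueness of the monoid structure}\label{S:monoid}

Call a morphism $m\colon\BO\wedge\BO\to\BO$ \emph{compatible} if
$m\circ(a\wedge b)=a\boxtimes b$ for all morphisms $a$ and $b$ from test
objects to $\BO$. This is condition (1) of Theorem \ref{T:main}.

Using Theorem \ref{T:approx}(a), choose any presentation $\BO=\hocolim A_i$ by
test objects, with canonical morphisms $a_i\colon A_i\to\BO$. The smash product
preserves homotopy colimits in each variable, so
$\BO^{\wedge n}=\hocolim A_i^{\wedge n}$ with canonical morphisms
$a_i^{\wedge n}$.

\begin{lem}\label{L:exists}
A morphism $m$ is compatible if and only if
$m\circ(a_i\wedge a_i)=a_i\boxtimes a_i$ for all $i$. Such a morphism exists.
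\end{lem}

\begin{proof}
The condition is clearly necessary. Suppose it holds. By compactness any $a$
and $b$ can be written as $a=a_if$ and $b=a_ig$ for some $i$. Then Lemma
\ref{L:natural} gives
\[
m\circ(a\wedge b)=(a_i\boxtimes a_i)\circ(f\wedge g)=a\boxtimes b.
\]
The same lemma shows that the $a_i\boxtimes a_i$ form an element of
$\varprojlim[A_i\wedge A_i,\BO]$. By \eqref{E:Milnor} it lifts to a morphism
$m$.
\end{proof}

\begin{thm}\label{T:detect}
Suppose $KO_1(S)$ and $KSp_1(S)$ are finite, and let $n\geq1$. Then two
morphisms $\BO^{\wedge n}\to\BO$ which agree on all the $a_i^{\wedge n}$ are
equal.
\end{thm}

\begin{proof}
The group $[\Sigma L^p,\BO]=KO_1^{[-2p]}(S)$ is either $KO_1(S)$ or $KSp_1(S)$.
By exactness $[\Sigma C,\BO]$ is finite for every $C\in\CC$.

Fix $i$. By Theorem \ref{T:approx}(b), $a_i$ factors as $A_i\to C\to\BO$ with
$C\in\CC$. As $C$ is compact, $C\to\BO$ lifts to some $A_j$ with $j\geq i$. As
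$A_i$ is compact, after increasing $j$ the composite $A_i\to C\to A_j$ is the
transition map. Therefore
\[
[\Sigma A_j^{\wedge n},\BO]\to[\Sigma A_i^{\wedge n},\BO]
\]
factors through the finite group $[\Sigma C^{\wedge n},\BO]$. So the tower
satisfies the Mittag-Leffler condition, and its $\varprojlim^1$ vanishes. Now
apply \eqref{E:Milnor}.
\end{proof}

The finiteness hypothesis holds over $\ZZ[\frac12]$ by a classical argument,
which we recall.

\begin{lem}\label{L:finite}
For $R=\ZZ[\frac12]$ the groups $KO_1(R)$ and $KSp_1(R)$ are finite.
\end{lem}

\begin{proof}
Let $G_n$ be the isometry group of a sum of $n$ symmetric, respectively
symplectic, hyperbolic planes over $R$, with bases $(v_i,w_i)$. Every
nondegenerate form is a summand of such a sum. So by (K2) the group in question
is the abelianization of $\colim G_n$. An elementary isometry (a root element
$x_\alpha(t)$) has trivial class in it by homotopy invariance, since
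$x_\alpha(st)$ joins it to the identity over $R[s]$.

For $n\geq2$, elementary isometries carry any unimodular isotropic vector
$\sum(x_iv_i+y_iw_i)$ to $v_1$. In the symplectic case apply Euclid's algorithm
to each pair $(x_i,y_i)$ to get $y=0$, and then apply it to $x$. In the
symmetric case first arrange $x=(x_1,0,\dots,0)$. Isotropy gives $x=0$ or
$y_1=0$, and either way we can arrange $y=(0,y_2,0,\dots,0)$ without changing
$x$. Then apply the algorithm to the pair $(x_1,y_2)$.

The stabilizer of $v_1$ is generated by $G_{n-1}$ and elementary isometries. By
induction our group is a quotient of the abelianization of $G_1$. In the
symplectic case $G_1=SL_2(R)$ is generated by elementary matrices, so
$KSp_1(R)=0$. In the symmetric case $G_1=R^\times\rtimes\ZZ/2$, whose
abelianization $R^\times/R^{\times2}\times\ZZ/2$ has order $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
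Condition (2) prescribes $e$. Suppose first that $KO_1(S)$ and $KSp_1(S)$ are
finite. A compatible $m$ exists by Lemma \ref{L:exists}, and it is unique by
Theorem \ref{T:detect}. The identities
\[
m\circ(m\wedge1)=m\circ(1\wedge m),\qquad m\circ\tau=m,\qquad
m\circ(1\wedge e)=1
\]
hold after composition with $a_i^{\wedge3}$, $a_i^{\wedge2}$ and $a_i$
respectively, by compatibility and \eqref{E:laws}. So they hold by Theorem
\ref{T:detect}, and $(\BO,m,e)$ is a commutative monoid.

By Lemma \ref{L:finite} this applies to $S_0=\Spec\ZZ[\frac12]$. For an
arbitrary $S$, apply the symmetric monoidal functor $u^*$ to the monoid over
$S_0$, and transport the result along the isomorphism $\theta$ of Proposition
\ref{P:base}. This makes $\BO_S$ a commutative monoid with unit $\angles1$.
Call its product $m_S$. If $(A_i,a_i)$ is a presentation of $\BO_{S_0}$ by test
objects, then $(u^*A_i,(a_i)_S)$ is one of $\BO_S$. Since pullback of complexes
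commutes with tensor products, we have
\[
m_S\circ\bigl((a_i)_S\wedge(a_i)_S\bigr)=(a_i\boxtimes a_i)_S
=(a_i)_S\boxtimes(a_i)_S.
\]
By Lemma \ref{L:exists}, $m_S$ is compatible.
\end{proof}

\end{document}
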